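\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\underline{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of intermittent synchronization]{A short proof of intermittent synchronization in Markov random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger, Qian, Wang and Yi showed that a small amount of intrinsic noise leaves a synchronized finite-state random network mostly synchronized, and that smooth noise produces intermittent synchronization and desynchronization. This paper derives their three main theorems from one elementary estimate: after the unperturbed network has collapsed to a single state on $r$ disjoint time intervals of a fixed length, the perturbed network has forgotten its initial distribution up to an error $O(\eps^r)$. Hence, to any prescribed order in the noise level $\eps$, the invariant distribution is a column of a finite product of matrices, and the probability of desynchronization is eventually a function of the current environment alone. Only the theorems of Birkhoff and Taylor are used. The argument also gives the optimal range $\eps<2$ for the existence of an attracting invariant distribution.
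\end{abstract}

\maketitle

\section{Introduction}

Individuals that respond to a common random environment tend to fall into step, while independent errors of the individuals pull them apart. For networks with finitely many states, the first effect, caused by \emph{extrinsic} noise, was analyzed in \cite{HQWYY}. Its competition with the second, caused by \emph{intrinsic} noise, was explored in \cite{J} and then described precisely by Berger, Qian, Wang and Yi \cite{BQWY}. The present paper gives a short, self-contained proof of the three main theorems of \cite{BQWY}, the last of which is the intermittency theorem.

The setting is that of \cite{BQWY}. Let $S=\{s_1,\dots,s_k\}$, and let $\theta$ be an invertible ergodic measure-preserving map of a probability space $(\Om,\cF,\mu)$. Write $e_1,\dots,e_k$ for the standard basis of $\R^k$, $\Sigma_1^+$ for the set of probability vectors, and $|\cdot|$ for the $\ell^1$-norm and the matrix norm it induces. A \emph{Markov random network} (MRN) is a process $\cX=(X_n)_{n\ge0}$ on $S\times\Om$ whose second component runs along an orbit $\om,\theta\om,\dots$, and whose first component, given $\om$, is a Markov chain with column-stochastic transition matrices $P(1,\om),P(1,\theta\om),\dots$. Here $P(1,\cdot)$ is measurable and, as in \cite[Sec.~2]{BQWY}, is taken to be stochastic at every $\om$. The \emph{transition cocycle} is
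\[
P(n,\om)=P(1,\theta^{n-1}\om)\cdots P(1,\om),
\]
and a measurable $p:\Om\to\Sigma_1^+$ is an \emph{invariant distribution} if $P(1,\om)p(\om)=p(\theta\om)$ for a.e.\ $\om$.

A \emph{deterministic random network} (DRN) is an MRN $\cX^0$ whose cocycle $P^0$ has all entries in $\{0,1\}$. The sets
\[
G_n=\{\om:\text{all columns of }P^0(n,\om)\text{ are equal}\},\qquad n\in\N,
\]
increase with $n$; for $\om\in G_n$, all states have merged by time $n$. The DRN is \emph{synchronized} if $\mu(G_n)\to1$, and \emph{uniformly synchronized} if $\mu(G_n)=1$ for some $n$. A \emph{Markov perturbation} of $\cX^0$ is a family $\{\cX^\eps:\eps\ge0\}$ of MRN whose cocycles $P^\eps$ satisfy, for a.e.\ $\om$,
\begin{equation}\label{eq:pert}
|P^\eps(1,\om)-P^0(1,\om)|\le\eps\qquad\forall\eps\ge0 .
\end{equation}
It is $C^m$, with $m\ge1$, if there is $0<\eps_0\le1$ such that $\eps\mapsto P^\eps(1,\om)$ is $C^m$ on $[0,\eps_0]$ for a.e.\ $\om$. No integrability of the derivatives is assumed.

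The first theorem concerns distributions.

\begin{theorem}\label{thm:A}
For a Markov perturbation $\{\cX^\eps\}$ of a synchronized DRN $\cX^0$ and every $0\le\eps<2$, the network $\cX^\eps$ has an a.e.\ unique invariant distribution $p_\eps$. There are measurable $J:\Om\to\{1,\dots,k\}$ and $N^-:\Om\to\N$ such that for a.e.\ $\om$, all $0\le\eps<2$ and all $u\in\Sigma_1^+$,
\begin{enumerate}
\item[(i)] $|P^\eps(n,\theta^{-n}\om)u-p_\eps(\om)|\to0$ as $n\to\infty$;
\item[(ii)] $|P^\eps(n,\om)u-p_\eps(\theta^n\om)|\to0$ as $n\to\infty$;
\item[(iii)] $|p_\eps(\om)-e_{J(\om)}|\le N^-(\om)\,\eps$, so that $p_\eps(\om)\to e_{J(\om)}=p_0(\om)$ as $\eps\to0$.
\end{enumerate}
If $\cX^0$ is uniformly synchronized, then $N^-$ is essentially bounded, and the convergence in {\rm(iii)} is uniform off a null set.
\end{theorem}

In \cite{BQWY} this is proved for sufficiently small $\eps$. The bound $2$ cannot be improved; see Section~\ref{sec:ex}.

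The other two theorems concern two copies $\cX,\cY$ of $\cX^\eps$ that move independently in the same environment. Write $\Prob_\om$ for probability given $X_0,Y_0\in S\times\{\om\}$. If the copies have initial distributions $u,v\in\Sigma_1^+$, then
\begin{equation}\label{eq:meet}
\Prob_\om\{X_n=Y_n\}=\langle P^\eps(n,\om)u,\,P^\eps(n,\om)v\rangle .
\end{equation}
All estimates below hold for every choice of $u$ and $v$. For $E\subset\N$, let $\ld(E)=\liminf_{n}\#(E\cap\{1,\dots,n\})/n$ be its lower density.

\begin{theorem}\label{thm:B}
Given a Markov perturbation $\{\cX^\eps\}$ of a synchronized DRN $\cX^0$ and $\de>0$, there are $\eps_\de>0$ and $E_\de:\Om\to2^\N$ such that for a.e.\ $\om$,
\begin{enumerate}
\item[(i)] $\ld(E_\de(\om))>1-\de$;
\item[(ii)] $\Prob_\om\{X_n=Y_n\}>1-\de$ for all $n\in E_\de(\om)$ and $0\le\eps<\eps_\de$.
\end{enumerate}
If $\cX^0$ is uniformly synchronized, then $E_\de(\om)$ can be taken co-finite.
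\end{theorem}

For a $C^m$ perturbation, Lemma~\ref{lem:taylor} below provides measurable $q^{(1)},\dots,q^{(m)}:\Om\to\R^k$ with
\begin{equation}\label{eq:taylor}
p_\eps(\om)=e_{J(\om)}+\sum\nolimits_{\ell=1}^m\frac{\eps^\ell}{\ell!}\,q^{(\ell)}(\om)+o(\eps^m)\qquad\text{as }\eps\to0
\end{equation}
for a.e.\ $\om$; they coincide with the coefficients defined in \cite{BQWY}. Put
\[
\Om^{(0)}=\Om,\qquad \Om^{(\ell)}=\{q^{(1)}=\dots=q^{(\ell)}=0\},\qquad \Om_{\rm deg}=\Om^{(m)} .
\]
The intermittency theorem reads as follows.

\begin{theorem}\label{thm:C}
Suppose that a $C^m$ Markov perturbation $\{\cX^\eps\}$ of a synchronized DRN satisfies $\mu(\Om_{\rm deg})<1$. Then there are $\ell\in\{1,\dots,m\}$ and $0<a<1$ with the following property. For every $0<\de<\min\{a,1-a\}$ there are $\eps_\de,b_\de,c_\de>0$ and $E_\de,F_\de:\Om\to2^\N$ such that for a.e.\ $\om$,
\begin{enumerate}
\item[(i)] $E_\de(\om)\cap F_\de(\om)=\varnothing$, \ $\ld(E_\de(\om))>a-\de$, \ and \ $\ld(F_\de(\om))>1-a-\de$;
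\item[(ii)] for all $0\le\eps<\eps_\de$,
\begin{align}
\Prob_\om\{X_n=Y_n\}&\ge1-b_\de\,\eps^\ell&&\forall n\in E_\de(\om),\label{eq:syn}\\
\Prob_\om\{X_n\ne Y_n\}&\ge c_\de\,\eps^\ell&&\forall n\in F_\de(\om).\label{eq:desyn}
\end{align}
\end{enumerate}
Specifically, each of the following choices is admissible:
\begin{enumerate}
\item[(a)] any $\ell$ with $0<\mu(\Om^{(\ell)})<1$, together with $a=\mu(\Om^{(\ell)})$; here $b_\de$ may be any number in $(0,c_\de]$;
\item[(b)] an $\ell$ with $\mu(\Om^{(\ell-1)})=1$ and $\mu(\Om^{(\ell)})=0$, together with any $0<a<1$.
\end{enumerate}
\end{theorem}

These choices include all those made in \cite{BQWY}. For instance, if $\mu(\Om_{\rm deg})>0$, then (a) allows $a=\mu(\Om_{\rm deg})$ and the least $\ell$ with $\mu(\Om^{(\ell)})=a$.

The proof in \cite{BQWY}, which appears to be the only earlier one, has several stages. It establishes continuity of Lyapunov exponents, using the multiplicative ergodic theorem and a criterion from \cite{HQWYY}. It then shows that three notions of convergence are equivalent, and verifies \eqref{eq:taylor} by induction on the order. Finally it assembles Theorem~\ref{thm:C} order by order, using Egorov's theorem. Here all this is replaced by Lemma~\ref{lem:forget}, which bounds the memory of the chain by a \emph{power of $\eps$} after a time that \emph{does not depend on $\eps$}. Applied to the past, the lemma gives $p_\eps$ and reduces \eqref{eq:taylor} to Taylor's theorem for a finite product. Applied to the future, it reduces Theorem~\ref{thm:C} to counting visits to two subsets of $\Om$. The uniformity in $\eps$ is needed because $E_\de$ and $F_\de$ must serve all small $\eps$ at once; in \cite{BQWY} the waiting time is obtained from attraction at a fixed $\eps$, and this point is left implicit.

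The ingredients have well-known precedents. Contraction by minorization is Doeblin's method; see \cite{Hajnal,Seneta} for inhomogeneous chains and \cite{Cogburn,Kifer,Hafouta} for chains in random environments. Looking back until all states have merged is the idea of coupling from the past \cite{PW}. Contraction by a factor $O(\eps)$ on a merging interval, the nested images of the simplex, the bound in Theorem~\ref{thm:A}(iii), and the use of visiting times all occur in \cite{BQWY}. There, however, the contraction is used only to bound a Lyapunov exponent. That Taylor coefficients at a rank-one product are determined by a finite window is known for hidden Markov chains, from Zuk, Domany, Kanter and Aizenman \cite{ZDKA} and Han and Marcus \cite{HM}. The contribution of this paper is the observation that one estimate of this kind yields all three theorems.

Section~\ref{sec:basic} proves the estimate, and Section~\ref{sec:AB} deduces Theorems~\ref{thm:A} and~\ref{thm:B}. The expansion \eqref{eq:taylor} is obtained in Section~\ref{sec:smooth}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}. Section~\ref{sec:ex} works out a two-state network.

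\section{Basic estimates for perturbed cocycles}\label{sec:basic}

From now on, $\{\cX^\eps\}$ is a Markov perturbation of a synchronized DRN, and $0\le\eps<2$. Birkhoff's theorem is used in the following form: for $A\in\cF$ and a.e.\ $\om$, both $\{n\in\N:\theta^n\om\in A\}$ and $\{n\in\N:\theta^{-n}\om\in A\}$ have density $\mu(A)$.

Fix $M\in\N$ with $\mu(G_M)>0$. After removing a $\theta$-invariant null set, one may assume that \eqref{eq:pert} holds for every $\om$, as does the $C^m$ condition when it is imposed, and that
\begin{equation}\label{eq:rec}
\{t\in\Z:\theta^t\om\in G_M\}\ \text{ is unbounded above and below, for every }\om .
\end{equation}

Let $\Sigma_0=\{w\in\R^k:\sum_jw_j=0\}$. A stochastic matrix has norm $1$ and maps each of $\Sigma_0$ and $\Sigma_1^+$ into itself. Also,
\begin{equation}\label{eq:dist}
|u-e_i|=2(1-u_i)\qquad\forall u\in\Sigma_1^+ .
\end{equation}
Finally, put $\rho_n=\rho_n(\eps)=1-(1-\eps/2)^n$, so that $0\le\rho_n<1$ and $\rho_n\le n\eps/2$.

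\begin{lemma}\label{lem:minor}
Let $\om\in G_n$, and let $e_i$ be the common column of $P^0(n,\om)$. Then
\[
\bigl(P^\eps(n,\om)u\bigr)_i\ge1-\rho_n\quad\forall u\in\Sigma_1^+,\qquad
|P^\eps(n,\om)w|\le\rho_n|w|\quad\forall w\in\Sigma_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pert} and \eqref{eq:dist}, applied to each column, $P^\eps(1,\cdot)\ge(1-\eps/2)P^0(1,\cdot)$ entrywise. Multiplying $n$ such inequalities gives
\[
P^\eps(n,\om)=(1-\rho_n)P^0(n,\om)+R,
\]
where $R$ is non-negative with column sums $\rho_n$, so $|R|=\rho_n$. Both claims follow, because $P^0(n,\om)u=e_i$ and $P^0(n,\om)w=0$.
\end{proof}

\begin{lemma}\label{lem:forget}
For every $\om$ and $r\in\N$ there is $T_r(\om)\in\N$ such that for all $n\ge T_r(\om)$ and all $0\le\eps<2$,
\[
\diam P^\eps(n,\theta^{-n}\om)\Sigma_1^+\le2\rho_M^{\,r},\qquad
\diam P^\eps(n,\om)\Sigma_1^+\le2\rho_M^{\,r}.
\]
\end{lemma}

\begin{proof}
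By \eqref{eq:rec}, there is $T_r(\om)$ such that each of $[-T_r(\om),0)$ and $[0,T_r(\om))$ contains $r$ disjoint intervals $[t,t+M)$ with $\theta^t\om\in G_M$. This choice does not involve $\eps$. Apply either product to $u-v\in\Sigma_0$, where $u,v\in\Sigma_1^+$. The vector stays in $\Sigma_0$, and its norm, initially at most $2$, never increases. By Lemma~\ref{lem:minor}, each of the $r$ intervals multiplies the norm by at most $\rho_M$.
\end{proof}

\section{Attraction and synchronization under Markov perturbations}\label{sec:AB}

Both results of this section are direct consequences of the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The compact sets $P^\eps(n,\theta^{-n}\om)\Sigma_1^+$ decrease with $n$, and their diameters tend to $0$ by Lemma~\ref{lem:forget}. Let $p_\eps(\om)$ be their unique common point. Then (i) holds, and $p_\eps$ is measurable as a pointwise limit. Letting $n\to\infty$ in
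\[
P^\eps(1,\om)P^\eps(n,\theta^{-n}\om)e_1=P^\eps(n+1,\theta^{-n}\om)e_1
\]
gives $P^\eps(1,\om)p_\eps(\om)=p_\eps(\theta\om)$. Any invariant distribution lies in all the nested sets for a.e.\ $\om$, and so equals $p_\eps$ a.e. By invariance, $p_\eps(\theta^n\om)\in P^\eps(n,\om)\Sigma_1^+$. Hence Lemma~\ref{lem:forget} gives, for all $n\ge T_r(\om)$, $u\in\Sigma_1^+$ and $0\le\eps<2$,
\begin{equation}\label{eq:key}
|P^\eps(n,\theta^{-n}\om)u-p_\eps(\om)|\le2\rho_M^{\,r},\qquad
|P^\eps(n,\om)u-p_\eps(\theta^n\om)|\le2\rho_M^{\,r}.
\end{equation}
Since $r$ is arbitrary, (ii) follows.

For $\eps=0$ one has $\rho_M=0$, so Lemma~\ref{lem:forget} shows that $N^-(\om)=\min\{n\in\N:\theta^{-n}\om\in G_n\}$ is finite. With $n=N^-(\om)$, the common column of $P^0(n,\theta^{-n}\om)$ is $p_0(\om)$, which is therefore a basis vector $e_{J(\om)}$. Since $p_\eps(\om)\in P^\eps(n,\theta^{-n}\om)\Sigma_1^+$, Lemma~\ref{lem:minor} and \eqref{eq:dist} give
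\[
|p_\eps(\om)-e_{J(\om)}|\le2\rho_n\le n\eps,
\]
which is (iii). Lastly, if $\mu(G_K)=1$, then $N^-\le K$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $K$ with $\mu(G_K)>1-\de$, and with $\mu(G_K)=1$ in the uniformly synchronized case. Put
\[
\eps_\de=\min\{1,\de/K\},\qquad E_\de(\om)=\{n\ge K:\theta^{n-K}\om\in G_K\}.
\]
For a.e.\ $\om$ this set has density $\mu(G_K)$, and it contains every $n\ge K$ if $\mu(G_K)=1$. Let $n\in E_\de(\om)$ and $\eps<\eps_\de$. By Lemma~\ref{lem:minor}, applied to the last $K$ steps, there is a state that each copy occupies at time $n$ with probability at least $1-\rho_K$. Thus $\Prob_\om\{X_n=Y_n\}\ge(1-\rho_K)^2\ge1-K\eps>1-\de$.
\end{proof}

\section{Expanding the invariant distribution of a smooth perturbation}\label{sec:smooth}

In this section and the next, the perturbation is $C^m$ on $[0,\eps_0]$. Write $T=T_{m+1}$. As $m\ge1$, the bound in \eqref{eq:key} for $r=m+1$ satisfies
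\begin{equation}\label{eq:err}
2\rho_M^{\,m+1}\le2(M\eps/2)^{m+1}\le\tfrac12(M\eps)^{m+1}.
\end{equation}

\begin{lemma}\label{lem:taylor}
For every $\om$, the map $\eps\mapsto p_\eps(\om)$ is continuous on $[0,\eps_0]$ and has an expansion \eqref{eq:taylor}. The coefficients $q^{(\ell)}$ are measurable and take values in $\Sigma_0$.
\end{lemma}

\begin{proof}
Each $f_n(\eps)=P^\eps(n,\theta^{-n}\om)e_1$ is $C^m$, being a column of a finite product of $C^m$ matrices. Since $\rho_M(\eps)\le\rho_M(\eps_0)<1$, \eqref{eq:key} shows that $f_n(\eps)\to p_\eps(\om)$ uniformly on $[0,\eps_0]$. This proves continuity. By \eqref{eq:key} and \eqref{eq:err},
\[
p_\eps(\om)=f_{T(\om)}(\eps)+O(\eps^{m+1}),
\]
so \eqref{eq:taylor} is Taylor's theorem for $f_{T(\om)}$, with $q^{(\ell)}(\om)=f_{T(\om)}^{(\ell)}(0)$. These vectors lie in $\Sigma_0$ because the entries of $f_n$ sum to $1$. They are measurable because \eqref{eq:taylor} expresses them successively as limits of measurable functions along $\eps=1/j$.
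\end{proof}

\begin{remark}
Let $N\ge N^-(\om)$ and $q^{(0)}=e_J$, and let $P^{(j)}$ denote the $j$-th derivative of $P^\eps$ at $\eps=0$. Compare coefficients of $\eps^\ell$ in $p_\eps(\om)=P^\eps(N,\theta^{-N}\om)p_\eps(\theta^{-N}\om)$. Since $P^0(N,\theta^{-N}\om)$ annihilates $\Sigma_0$, this gives
\[
q^{(\ell)}(\om)=\sum\nolimits_{i=0}^{\ell-1}\binom{\ell}{i}P^{(\ell-i)}(N,\theta^{-N}\om)\,q^{(i)}(\theta^{-N}\om),\qquad1\le\ell\le m .
\]
This recursion is the definition of $q^{(\ell)}$ in \cite[Sec.~4]{BQWY}. Hence the sets $\Om^{(\ell)}$ and $\Om_{\rm deg}$ agree with the ones used there, up to null sets.
\end{remark}

\section{Intermittency of synchronization and desynchronization}\label{sec:C}

Two independent samples from $p_\eps(\om)$ differ with probability
\[
\Delta_\eps(\om)=1-\langle p_\eps(\om),p_\eps(\om)\rangle .
\]
The next lemma shows that this quantity governs desynchronization, and finds its order in $\eps$.

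\begin{lemma}\label{lem:delta}
For every $\om$ the following hold.
\begin{enumerate}
\item[(i)] If $n\ge T(\om)$ and $0\le\eps<2$, then $\bigl|\Prob_\om\{X_n\ne Y_n\}-\Delta_\eps(\theta^n\om)\bigr|\le(M\eps)^{m+1}$.
\item[(ii)] For $1\le\ell\le m$, the limit $\gamma_\ell(\om)=\lim_{\eps\to0}\Delta_\eps(\om)/\eps^\ell$ exists in $[0,\infty]$. It equals $|q^{(\ell)}(\om)|/\ell!$ if $\om\in\Om^{(\ell-1)}$, and $\infty$ otherwise. In particular, $\{\gamma_\ell=0\}=\Om^{(\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Probability vectors $u',v',p$ satisfy $|\langle u',v'\rangle-\langle p,p\rangle|\le|u'-p|+|v'-p|$. So (i) follows from \eqref{eq:meet}, \eqref{eq:key} and \eqref{eq:err}.

For (ii), let $x=|p_\eps(\om)-e_{J(\om)}|$. By \eqref{eq:dist}, one entry of $p_\eps(\om)$ is $1-x/2$, and the others sum to $x/2$, so their squares sum to at most $x^2/4$. Hence $x-x^2/2\le\Delta_\eps(\om)\le x$. Since $x\to0$ as $\eps\to0$, the limit in question is that of $x/\eps^\ell$, which is read off from \eqref{eq:taylor}.
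\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The numbers $\mu(\Om^{(\ell)})$ are non-increasing, with $\mu(\Om^{(0)})=1$ and $\mu(\Om^{(m)})<1$. So the least $\ell$ with $\mu(\Om^{(\ell)})<1$ falls under (a) or (b). Now fix any $\ell$ and $a$ as in (a) or (b). For $b,c>0$, to be chosen below, and $0<\eta\le\eps_0$, put
\begin{align*}
B_\eta&=\{\om:\Delta_\eps(\om)+(M\eps)^{m+1}\le b\,\eps^\ell\ \text{ for all }0\le\eps\le\eta\},\\
C_\eta&=\{\om:\Delta_\eps(\om)-(M\eps)^{m+1}\ge c\,\eps^\ell\ \text{ for all }0\le\eps\le\eta\}.
\end{align*}
These sets are measurable, since by continuity it suffices to test rational $\eps$. They increase as $\eta\downarrow0$. Because $\ell<m+1$,
\begin{equation}\label{eq:exhaust}
\bigcup\nolimits_\eta B_\eta\supset\{\gamma_\ell<b\},\qquad\bigcup\nolimits_\eta C_\eta\supset\{\gamma_\ell>c\}.
\end{equation}
For $A\in\cF$, the set $V_A(\om)=\{n\ge T(\om):\theta^n\om\in A\}$ has density $\mu(A)$ for a.e.\ $\om$. Take $b_\de=b$, $c_\de=c$ and $\eps_\de=\eta$. By Lemma~\ref{lem:delta}(i), the inequality in \eqref{eq:syn} then holds for all $n\in V_{B_\eta}(\om)$, and the one in \eqref{eq:desyn} for all $n\in V_{C_\eta}(\om)$. It remains to choose $b$, $c$ and $\eta$.

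In case (a), $\mu\{\gamma_\ell=0\}=a$. Choose $c>0$ with $\mu\{\gamma_\ell>c\}>1-a-\de$, and any $0<b\le c$. By \eqref{eq:exhaust}, some $\eta$ satisfies $\mu(B_\eta)>a-\de$ and $\mu(C_\eta)>1-a-\de$. These two sets are disjoint because $b\le c$. Take $E_\de=V_{B_\eta}$ and $F_\de=V_{C_\eta}$.

In case (b), $0<\gamma_\ell<\infty$ a.e. Choose $b,c>0$ with $\mu\{c<\gamma_\ell<b\}>1-\de$. By \eqref{eq:exhaust}, some $\eta$ satisfies $\mu(B_\eta\cap C_\eta)>1-\de$. Both inequalities hold on $V=V_{B_\eta\cap C_\eta}(\om)$, whose complement in $\N$ has density less than $\de$. Fix a set $H\subset\N$ of density $a$, and take $E_\de(\om)=V\cap H$ and $F_\de(\om)=V\setminus H$. Their lower densities exceed $a-\de$ and $1-a-\de$, respectively.
\end{proof}

\begin{remark}
In case (b), the probability of desynchronization has exact order $\eps^\ell$ at most times, and the division into $E_\de$ and $F_\de$ is arbitrary, as it is in \cite{BQWY}. In case (a), the two sets are distinguished by the environment.
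\end{remark}

\section{A two-state example}\label{sec:ex}

Let $k=2$ and $A\in\cF$, and put $t=\min\{\eps/2,1\}$ and
\[
P^\eps(1,\om)=\begin{pmatrix}1-t\,\mathbf 1_A(\om)&1-t\\ t\,\mathbf 1_A(\om)&t\end{pmatrix}.
\]
This is a smooth Markov perturbation of the DRN that sends both states to $s_1$, and one may take $M=1$. In one step, the probability $x$ of $s_2$ becomes $t$ if $\om\in A$, and $tx$ otherwise. Hence, for $\eps<2$,
\[
p_\eps(\om)_2=t^{\tau(\om)},\qquad\tau(\om)=\inf\{n\ge1:\theta^{-n}\om\in A\},
\]
with $t^\infty=0$, and $\Om^{(\ell)}=\{\tau>\ell\}$.

Suppose that $\theta$ is the fair Bernoulli shift on $\{0,1\}^\Z$ and $A=\{\om_0=1\}$. Then $\mu(\Om^{(\ell)})=2^{-\ell}$, so Theorem~\ref{thm:C} applies at every order $\ell\ge1$, with $a=2^{-\ell}$.

Suppose instead that $A=\varnothing$. Then $|P^\eps(r,\om)(e_1-e_2)|=2t^r$, so the bound in Lemma~\ref{lem:forget} is attained. At $\eps=2$ the transition matrix is the identity, and no invariant distribution is attracting. Thus the range of $\eps$ in Theorem~\ref{thm:A} is optimal.

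\end{document}
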